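\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
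\DeclareMathOperator{\dist}{dist}

\title{Limiting distribution of elliptic homogenization error with random potential in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the random part of the homogenization error for divergence form elliptic equations with deterministic oscillatory diffusion and a stationary random potential. In every dimension $d\ge2$, the fluctuation divided by $\eps^{d/2}$ converges in law to a Gaussian field in $H^s$ for all $s<2-d/2$. The potential is only required to be nonnegative and square integrable, with a maximal correlation function that tends to zero at any rate. The diffusion coefficients are bounded, measurable and $G$-convergent. The range of $s$ and the moment condition are both optimal. For arbitrary square integrable sources and test functions, the central limit theorem holds exactly when $d\le8$. Earlier results for this problem required $d\le5$, a bounded potential, a rate of mixing and H\"older continuous periodic coefficients.
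\end{abstract}

\section{Introduction}

This article concerns the fluctuations, as $\eps\to0$, of the solution of the Dirichlet problem
\begin{equation}\label{e.rpde}
-\nabla\cdot\big(A^\eps(x)\nabla u^\eps\big)+q\Big(\frac x\eps,\omega\Big)u^\eps=f\quad\text{in }D,\qquad u^\eps=0\quad\text{on }\partial D.
\end{equation}
Here $D\subset\R^d$ is bounded, $q\ge0$ is a stationary random field, and $A^\eps$ is deterministic. The model case is $A^\eps=A(\cdot/\eps)$ with $A$ periodic. The homogenized problem is
\begin{equation}\label{e.hpde}
-\nabla\cdot\big(\ol A\nabla u\big)+\ol q\,u=f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $\ol A$ is the effective matrix and $\ol q=\E q(0)$. Let $G$ be its Green's function and $W$ a $d$-parameter Wiener process. For a potential with short range correlations one expects that
\begin{equation}\label{e.clt}
\frac{u^\eps-\E u^\eps}{\sqrt{\eps^d}}\xrightarrow{\ \mathrm{distribution}\ }X:=\sigma\int_DG(\cdot,y)u(y)\,dW(y),
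\end{equation}
with a constant $\sigma$ determined by $q$.

Jing \cite[Theorem 2.4]{Jing} proved \eqref{e.clt} in $L^2(D)$ for $d=2,3$ and in $H^{-1}(D)$ for $d=4,5$. In that theorem $D$ is $C^{1,1}$, $A$ is periodic and H\"older continuous, $f\in L^2$, $q$ is bounded, and the maximal correlation function $\varrho$ of $q$ satisfies $\int_0^\infty\varrho(r)^{1/2}r^{d-1}dr<\infty$. Two extensions are conjectured in \cite[Section 7]{Jing}, with the expectation that more information on $q$ would be needed. The first is convergence in some negative Sobolev space in every dimension. The second is convergence against each test function $\varphi\in L^2(D)$ in every dimension.

We find that \eqref{e.clt} holds in $H^s$ for every $d\ge2$ and every $s<2-d/2$, and that it fails at $s=2-d/2$. We assume only that $\E q(0)^2<\infty$ and $\varrho(r)\to0$. These are the hypotheses of Bradley's central limit theorem \cite{Bradley} for the averages of $q$ itself, and the second moment cannot be dispensed with. No regularity of $D$ or $A^\eps$ is used, periodicity is not needed, and $f$ may be any element of $H^{-1}(D)$. This proves the first conjecture with the optimal index. For $f\in L^2$, the second conjecture is true if $d\le8$ and false if $d\ge9$. In the latter case it becomes true when $f\in L^{d/4}$, and this exponent is optimal.

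Limit theorems of the form \eqref{e.clt} originate with Figari, Orlandi and Papanicolaou \cite{FOP}. Bal \cite{Bal} treated mixing potentials for $d\le3$. Singular Green's functions, long range correlations and semilinear equations were studied in \cite{BJ11}, \cite{BGGJ} and \cite{BJ16}, respectively. In arbitrary dimension, Biskup, Fukushima and K\"onig \cite{BFK} proved a central limit theorem for eigenvalues of the lattice Anderson Hamiltonian. Their potentials are independent, may take either sign, and have a moment of order greater than $\max\{2,d/2\}$. Eigenvalue fluctuations in randomly perforated domains are studied in \cite{BF}. The preprint \cite{Meng} considers the time dependent Schr\"odinger equation with exponentially mixing sub-Gaussian potentials.

As in \cite{Bal,BJ11,Jing}, our approach is to show that the term linear in $q-\ol q$ carries the whole fluctuation. In high dimensions, the next terms of the Neumann series have means much larger than $\eps^{d/2}$, so many of them have to be centered and estimated. Under our hypotheses these terms need not even be integrable. We therefore first solve the equation exactly in boxes whose side $h$ is slightly larger than $\eps$. In the resulting expansion, a cell of side $\eps$ contributes at most its capacity, however large the potential is there. We then split the Green's function into dyadic pieces, each a superposition of local operators of rank one. A term of the expansion is estimated by cutting it at its longest piece, which leaves two shorter terms of the same kind. The only probabilistic input in this induction is a moment inequality for sums of local random variables, and no cumulant bound is needed.

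Several ingredients have well known antecedents. The moment inequality comes from \cite{Bradley,BS,PG}. Local harmonic replacement is used in the finite range decompositions of \cite{BGM}, and capacity bounds are standard for perforated domains; see \cite{GHV}. The dyadic splitting is that of the fast multipole method \cite{GR}. Cutting at the longest scale is in the spirit of flow equation methods \cite{Duch}.

Section \ref{s.results} contains the assumptions and the main results, and section \ref{s.homog} the deterministic estimates. We estimate the nonlinear part of the fluctuation in section \ref{s.error} and identify the limit law in section \ref{s.dist}. Optimality is proved in section \ref{s.discussion}. Two facts about mixing fields are placed in the appendix.

\section{Assumptions, Preliminaries and Main Results}\label{s.results}

\subsection{Assumptions on the coefficients}
Throughout, $d\ge2$ and $D\subset\R^d$ is an arbitrary bounded open set.

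\medskip\noindent{\bf Diffusion coefficients.} The real matrices $A^\eps$ are deterministic and measurable. They need not be symmetric.
\begin{enumerate}
\item[(A1)] (Uniform ellipticity) $\xi\cdot A^\eps\xi\ge\lambda|\xi|^2$ and $|A^\eps\xi|\le\Lambda|\xi|$ for all $\xi\in\R^d$, with $\lambda>0$.
\item[(A2)] ($G$-convergence) There is a bounded uniformly elliptic matrix field $\ol A$ such that, for every $g\in H^{-1}(D)$, the solutions in $H^1_0(D)$ of $-\nabla\cdot(A^\eps\nabla w^\eps)=g$ converge weakly to the solution of $-\nabla\cdot(\ol A\nabla w)=g$.
\end{enumerate}
Under (A1), condition (A2) holds for periodic coefficients, and it always holds along a subsequence \cite{JKO}.

\medskip\noindent{\bf Random potential.}
\begin{enumerate}
\item[(P)] The field $q$ is jointly measurable, stationary and nonnegative, and $\E q(0)^2<\infty$.
\end{enumerate}
We write $q^\eps=q(\cdot/\eps)$, $\nu=q-\ol q$ and $\nu^\eps=q^\eps-\ol q$. The solution $u^\eps$ is given by the Lax--Milgram theorem in $H^1_0(D)\cap L^2(q^\eps dx)$, and $\|u^\eps\|_{H^1}\le C\|f\|_{H^{-1}}$.

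For a compact set $K$, let $\cF_K$ be the completed $\sigma$-algebra generated by $q|_K$. As in \cite{Jing}, $\varrho(r)$ is the supremum of the correlation coefficients of $Y_1\in L^2(\cF_{K_1})$ and $Y_2\in L^2(\cF_{K_2})$, over all compact sets with $\dist(K_1,K_2)\ge r$. We use two conditions, of which the second implies the first.
\begin{enumerate}
\item[(M1)] $\varrho(r_0)<1$ for some $r_0>0$.
\item[(M2)] $\varrho(r)\to0$ as $r\to\infty$.
\end{enumerate}
Under (P) and (M2), the limit
\[
\sigma^2=\lim_{n\to\infty}n^{-d}\,\E\Big(\int_{[0,n]^d}\nu\Big)^2
\]
exists; see Lemma \ref{l.clt}. It is the integral of the covariance function of $q$ whenever that function is integrable.

\medskip\noindent{\bf Notations.} The universal parameters are $d,\lambda,\Lambda,\diam D,\E q(0)^2,r_0$ and $\varrho(r_0)$. Constants may depend on these and on the exponents in a statement. We always take $\eps$ smaller than a universal constant. Functions on $D$ are extended by zero, $H^s$ means $H^s(\R^d)$, and $\la a,g\ra=\int_Dag$. The norm of a source $f$ is taken in $H^{-1}(D)$.

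The symbol $\|\cdot\|_p$ is reserved for the norm of $L^p(\Omega)$, and $Y^\circ=Y-\E Y$. Random variables may take values in a separable Hilbert space $\cH$, whose norm is written $|\cdot|$. We denote by $\cQ_\ell$ the family of cubes $\ell(k+[0,1)^d)$, $k\in\Z^d$, that meet $D$. The closed concentric dilate of a cube $Q$ by a factor $\Gamma$ is $\Gamma Q$.

Finally, $\cG_\eps$ and $G_\eps$ are the Dirichlet solution operator and the Green's function of $-\nabla\cdot A^\eps\nabla+\ol q$. We set $v^\eps=\cG_\eps f$, and $\cG$ is the solution operator of \eqref{e.hpde}.

\subsection{Probability distribution on functional spaces}
For $s<2-d/2$, the maps $y\mapsto G_\eps(\cdot,y)$ and $y\mapsto G(\cdot,y)$ are bounded from $D$ to $H^s$; see Lemma \ref{l.green}. Hence $\cG_\eps g=\int_DG_\eps(\cdot,y)g(y)\,dy$ is defined in $H^s$ for all $g\in L^1(D)$. For the same reason, $X$ in \eqref{e.clt} is a well defined $H^s$-valued Wiener integral. It is a centered Gaussian element, and $\la X,\varphi\ra$ has variance
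\[
\sigma_\varphi^2=\sigma^2\int_Du^2(\cG^*\varphi)^2.
\]
By Prohorov's theorem, a tight family in $H^s$ converges in law to $X$ as soon as its pairing with each $\varphi\in C_c^\infty(\R^d)$ converges in law to $N(0,\sigma_\varphi^2)$.

\subsection{Main results}
The first theorem gives the size of the fluctuation and shows that it is asymptotically linear in the potential. Set
\[
Z^\eps=u^\eps-\E u^\eps+\cG_\eps(\nu^\eps v^\eps),\qquad
\eta(\eps)=\eps^{1/(3d+12)}+\big\|q(0)\bone_{\{q(0)>\eps^{-1/2}\}}\big\|_2,\qquad p_d=\max\{2,d/4\}.
\]
Note that $\eta(\eps)\to0$.

\begin{theorem}\label{t.size}
Assume {\upshape(A1)}, {\upshape(P)} and {\upshape(M1)}.
\begin{itemize}
\item[\upshape(i)] For $f\in H^{-1}(D)$ and $s<2-d/2$,
\[
\E\|u^\eps-\E u^\eps\|_{H^s}\le C\eps^{d/2}\|f\|_{H^{-1}},\qquad
\E\|Z^\eps\|_{H^s}\le C\eta(\eps)\eps^{d/2}\|f\|_{H^{-1}}.
\]
\item[\upshape(ii)] For $f\in L^{p_d}(D)$ and $\varphi\in L^2(D)$,
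\[
\E|\la u^\eps-\E u^\eps,\varphi\ra|\le C\eps^{d/2}\|f\|_{L^{p_d}}\|\varphi\|_{L^2},\qquad
\E|\la Z^\eps,\varphi\ra|\le C\eta(\eps)\eps^{d/2}\|f\|_{L^{p_d}}\|\varphi\|_{L^2}.
\]
\end{itemize}
\end{theorem}

The second theorem is our main result.

\begin{theorem}\label{t.main}
Assume {\upshape(A1)}, {\upshape(A2)}, {\upshape(P)} and {\upshape(M2)}. Let $d\ge2$ and $f\in H^{-1}(D)$.
\begin{itemize}
\item[\upshape(i)] The convergence \eqref{e.clt} holds in $H^s$ for every $s<2-d/2$.
\item[\upshape(ii)] If $f\in L^{p_d}(D)$, then $\eps^{-d/2}\la u^\eps-\E u^\eps,\varphi\ra$ converges in law to $N(0,\sigma_\varphi^2)$ for every $\varphi\in L^2(D)$.
\end{itemize}
\end{theorem}

The choices $s=0$ for $d=2,3$ and $s=-1$ for $d=4,5$ recover \cite[Theorem 2.4]{Jing}. The last theorem shows that the Sobolev index, the exponent $d/4$ and the second moment are all optimal.

\begin{theorem}\label{t.sharp}
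\begin{itemize}
\item[\upshape(i)] In the setting of Theorem \ref{t.main}, let $\sigma>0$, and let $0\le\chi\in C_c^\infty(D)$ satisfy $\chi u\not\equiv0$. Then $\eps^{-d/2}\|\chi(u^\eps-\E u^\eps)\|_{H^{2-d/2}}\to\infty$ in probability.
\item[\upshape(ii)] Let $d\ge9$ and $2\le p<d/4$. Let $D$ be the unit ball and $A^\eps=I$. There are $f\in L^p$, $\varphi\in L^2$ and a bounded potential with finite range of dependence such that $\eps^{-d/2}(\la u^\eps,\varphi\ra-c_\eps)$ is not tight for any choice of constants $c_\eps$.
\item[\upshape(iii)] Let $A^\eps=I$, $f=1$ and $q(x)=\sum_i\xi_i\bone_{\{|x-x_i|<1\}}$. Here $(x_i)$ is a Poisson process of unit intensity with i.i.d.\ marks $\xi_i\ge0$ such that $\E\xi_1<\infty$ and $\E\xi_1^2=\infty$. Then $\eps^{-d/2}|\la u^\eps,1\ra-c_\eps|\to\infty$ in probability for any choice of constants $c_\eps$.
\end{itemize}
\end{theorem}

In particular, convergence in $H^{-1}(D)$ holds for $d\le5$ and, apart from degenerate cases, in no higher dimension.

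\section{Homogenization and Green's Function Estimates}\label{s.homog}

\begin{lemma}\label{l.homog}
Under {\upshape(A1)} and {\upshape(A2)}, we have $\cG_\eps g\to\cG g$ in $L^2$ for $g\in H^{-1}(D)$, and $\cG_\eps^*g\to\cG^*g$ in $L^2$ for $g\in L^2(D)$.
\end{lemma}

\begin{proof}
Both families are bounded in $H^1_0(D)$, hence precompact in $L^2$. Along a subsequence, $g-\ol q\,\cG_\eps g$ converges strongly in $H^{-1}(D)$, and (A2) identifies the limit of $\cG_\eps g$ as $\cG g$. The limit of $\cG_\eps^*g$ is then identified by duality.
\end{proof}

In the rest of this section and in section \ref{s.error} we work with the slightly more general operators
\[
L=-\nabla\cdot A^\eps\nabla+q_0,\qquad\cL_\eps=L+\ol q,\qquad\cG_\eps=\cL_\eps^{-1},
\]
where $q_0\ge0$ is a bounded deterministic function. No constant will depend on $q_0$. Thus Theorem \ref{t.size} is proved with $q_0$ added to the potential in \eqref{e.rpde}. The case $q_0\ne0$ is needed only for Theorem \ref{t.sharp}(iii).

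We use the following standard facts. The Dirichlet heat kernel $p_t$ of $\cL_\eps$ satisfies
\begin{equation}\label{e.heat}
0\le p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad
\|e^{-t\cL_\eps}\|_{L^2\to H^1_0}\le Ct^{-1/2}e^{-ct}.
\end{equation}
The first bound is Aronson's estimate combined with domination, and the second follows from analyticity and Poincar\'e's inequality; see \cite{Aronson} and \cite[Chapters 1, 4 and 6]{Ouhabaz}. Let $O\subset D$ be open, let $V\ge0$ be bounded, and let $w\in H^1_0(O)$ solve $(L+V)w=g$ in $O$. Then, for $d\ge3$,
\begin{equation}\label{e.basic}
|w(x)|\le (L^{-1}|g|)(x)\le C\int_D\frac{|g(y)|}{|x-y|^{d-2}}\,dy,\qquad\|Vw\|_{L^1}\le\|g\|_{L^1}.
\end{equation}
The last inequality is obtained by testing with monotone approximations of $\operatorname{sgn}w$. The same facts hold for the adjoint operators. We also use the weak maximum principle: a subsolution $w\in H^1(O)$ with $w^+\in H^1_0(O)$ is nonpositive.

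\begin{lemma}\label{l.green}
If $s<2-d/2$, then $\sup_{y\in D}\|G_\eps(\cdot,y)\|_{H^s}\le C$.
\end{lemma}

\begin{proof}
We may assume $s>-d/2$. By \eqref{e.heat} and the semigroup property,
\[
\|p_t(\cdot,y)\|_{L^1}\le C,\qquad\|p_t(\cdot,y)\|_{H^1}\le Ct^{-d/4-1/2}e^{-ct}.
\]
For $t\le1$, use the first bound at frequencies $|\xi|\le t^{-1/2}$ and the second at the other frequencies. Since $s<1$, this gives $\|p_t(\cdot,y)\|_{H^s}\le Ct^{-d/4-s/2}$. The exponent is greater than $-1$, and $G_\eps=\int_0^\infty p_t\,dt$.
\end{proof}

\subsection{Decomposition of the Green's function}
Let $d\ge3$ and $0<h<\diam D$, and set $\cI=\{2^jh:\ j\ge0,\ 2^jh<\diam D\}$.

\begin{lemma}\label{l.dec}
We have $\cG_\eps=\cK_0+\sum_{\ell\in\cI}\cK_\ell$, where the bounded operators $\cK_\ell:L^2(D)\to H^1_0(D)$ have the following properties.
\begin{itemize}
\item[\upshape(i)] $|\cK_0g|\le L^{-1}|g|$. For $B\in\cQ_h$, the restriction of $\cK_0g$ to $5B$ depends only on $g|_{9B}$.
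\item[\upshape(ii)] For $\ell\in\cI$ and $Q\in\cQ_\ell$ there are a measure $\pi_Q$ of mass at most $C\ell^{2-d}$ and functions $\alpha_{Q,\theta}\in H^1_0(D)$ and $\beta_{Q,\theta}$, bounded by $1$ and vanishing outside $9Q$, such that
\begin{equation}\label{e.rankone}
\cK_\ell g=\sum_{Q\in\cQ_\ell}\int\alpha_{Q,\theta}\,\la\beta_{Q,\theta},g\ra\,\pi_Q(d\theta).
\end{equation}
This is an iterated Bochner integral in $H^1_0(D)$, so bounded linear operators on that space may be applied under the integral sign.
\end{itemize}
\end{lemma}

\begin{proof}
For each cube $Q$ choose a Lipschitz function $0\le\chi_Q\le1$ that equals $1$ on $3Q$ and vanishes outside $4Q$. Let $\widehat Q$ be the dyadic parent of $Q$. Then $\psi_Q=\chi_{\widehat Q}-\chi_Q$ takes values in $[0,1]$ and vanishes outside $E_Q=9Q\setminus3Q$. Define
\[
\cK_0g=\sum_{B\in\cQ_h}\chi_B\,\cG_\eps(\bone_Bg),\qquad
\cK_\ell g=\sum_{Q\in\cQ_\ell}\psi_Q\,\cG_\eps(\bone_Qg).
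\]
The sum over $\ell$ telescopes, and at the largest scale $\chi_{\widehat Q}=1$ on $D$. This proves the decomposition, and (i) is clear.

For (ii), the semigroup property gives
\[
\psi_Q\,\cG_\eps(\bone_Qg)=2\int_0^\infty\!\!\int_D\psi_Q\,p_t(\cdot,z)\,\la\bone_Qp_t(z,\cdot),g\ra\,dz\,dt.
\]
By \eqref{e.heat}, the inner integral and then the outer one converge in $H^1_0(D)$. Let $\gamma_t(r)=Ct^{-d/2}e^{-cr^2/t}$ be the Gaussian bound in \eqref{e.heat}. For $\theta=(t,z)$ put
\[
\alpha_{Q,\theta}=\frac{\psi_Q\,p_t(\cdot,z)}{\gamma_t(\dist(z,E_Q))},\qquad
\beta_{Q,\theta}=\frac{\bone_Q\,p_t(z,\cdot)}{\gamma_t(\dist(z,Q))},
\]
and $\pi_Q(d\theta)=2\gamma_t(\dist(z,E_Q))\gamma_t(\dist(z,Q))\,dz\,dt$. Since $\dist(Q,E_Q)\ge\ell$, the mass of $\pi_Q$ is at most
\[
C\int_0^\infty t^{-d}(\ell+\sqrt t)^de^{-c\ell^2/(4t)}\,dt\le C\ell^{2-d}.\qedhere
\]
\end{proof}

\subsection{Local estimates}
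Let $d\ge3$ and let $V\ge0$ be bounded. For $B\in\cQ_h$, set $O_B=D\cap\operatorname{int}(5B)$, and let $\cR_B$ be the Dirichlet solution operator of $L+V$ in $O_B$. The harmonic replacement of $w\in H^1_0(D)$ is
\[
\cP_Bw=w-\cR_B\big((L+V)w\big).
\]
It solves $(L+V)\cP_Bw=0$ in $O_B$, and its restriction to $O_B$ depends only on $w|_{O_B}$. By the maximum principle,
\begin{equation}\label{e.max}
\|\cP_Bw\|_{L^\infty(O_B)}\le\|w\|_{L^\infty(O_B)}.
\end{equation}

\begin{lemma}\label{l.local}
Let $w\in H^1_0(D)$. The following bounds hold with constants independent of $V$.
\begin{itemize}
\item[\upshape(i)] If $|w|\le L^{-1}|g|$ with $g\in L^2(D)$, then $\|\cP_Bw\|_{L^\infty(3B)}\le Ch^{2-d}\|g\|_{L^1}$.
\item[\upshape(ii)] If $Q\subset B$ is a cube of side $\eps$, then $\int_QV|\cP_Bw|\le C\eps^{d-2}\|\cP_Bw\|_{L^\infty(3B)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L_B^{-1}$ be the Dirichlet solution operator of $L$ in $O_B$, and set $w_0=L^{-1}|g|-L_B^{-1}|g|\ge0$. This is a supersolution of $L+V$ in $O_B$. There, $\pm\cP_Bw-w_0$ is the sum of the nonpositive function $\pm w-L^{-1}|g|$ and an element of $H^1_0(O_B)$. Hence $|\cP_Bw|\le w_0$ in $O_B$.

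Let $\phi\ge0$ be bounded and supported in $3B\cap D$. Then $\la\phi,w_0\ra=\la\psi,|g|\ra$, where $\psi=(L^{-1})^*\phi-(L_B^{-1})^*\phi$. By \eqref{e.basic}, $\psi\le Ch^{2-d}\|\phi\|_{L^1}$ outside $4B$. Since $L^*\psi=0$ in $O_B$, the maximum principle extends this bound to all of $D$. Therefore $w_0\le Ch^{2-d}\|g\|_{L^1}$ on $3B$.

(ii) Write $z=\cP_Bw$ and normalize so that $|z|\le1$ on $3B$. Let $\phi$ be a cutoff equal to $1$ on $Q$ and supported in $2Q$, with $|\nabla\phi|\le C/\eps$. Testing the equation for $z$ with $\phi^2z$ gives $\|\phi\nabla z\|_{L^2}\le C\eps^{d/2-1}$. Testing with $\phi^2$ times monotone approximations of $\operatorname{sgn}z$ gives
\[
\int\phi^2V|z|\le C\int\phi|\nabla\phi||\nabla z|\le C\eps^{d-2}.\qedhere
\]
\end{proof}

\section{Estimates for the Homogenization Error}\label{s.error}

We assume (A1), (P) and (M1) in this section. The mixing condition is used only through the following inequality, which is proved in the appendix.

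\begin{lemma}\label{l.moment}
Let $\ell\ge\eps$, $\Gamma\ge1$ and $2\le p<\infty$. For $Q\in\cQ_\ell$, let $Y_Q\in L^p(\Omega;\cH)$ be measurable with respect to $q^\eps|_{\Gamma Q}$. Then
\[
\Big\|\sum_QY_Q^\circ\Big\|_p\le C_{p,\Gamma}\Big\|\Big(\sum_Q|Y_Q^\circ|^2\Big)^{1/2}\Big\|_p\le 2C_{p,\Gamma}\Big(\sum_Q\|Y_Q\|_p^2\Big)^{1/2}.
\]
\end{lemma}

Let $\xi(x)$ be a function of $q^\eps(x)$, and let $g\in L^2(D;\cH)$ be deterministic. Applying the lemma with $\ell=\eps$ and $Y_Q=\int_Q\xi g$, we get
\begin{equation}\label{e.linear}
\|\la g,\xi\ra^\circ\|_p\le C\eps^{d/2}\|\xi(0)\|_p\|g\|_{L^2}.
\end{equation}
Together with Lemma \ref{l.green}, this yields the bound for the linear term:
\begin{equation}\label{e.leading}
\E\|\cG_\eps(\nu^\eps v^\eps)\|_{H^s}^2\le C\eps^d\|f\|_{H^{-1}}^2,\qquad s<2-d/2.
\end{equation}

\subsection{Dimensions two and three}
In these dimensions the second order expansion of \cite{Bal,Jing} is enough.

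\begin{proof}[Proof of Theorem \ref{t.size} for $d=2,3$]
For deterministic $g\in L^2(D;\cH)$ we have
\begin{equation}\label{e.Hm1}
\E\|\nu^\eps g\|_{H^{-1}(\R^d;\cH)}^2\le C\eps^2|\log\eps|\,\|g\|_{L^2}^2.
\end{equation}
To see this, apply \eqref{e.linear} to the Fourier transform at frequencies $|\xi|\le1/\eps$, and use Plancherel's theorem for the other frequencies.

Since $q^\eps\in L^2(D)$ almost surely and $H^1_0\subset L^4$, multiplication by $q^\eps$ maps $H^1_0(D)$ to $H^{-1}(D)$. The function $w=v^\eps-u^\eps$ solves $(L+q^\eps)w=\nu^\eps v^\eps$. Hence
\[
\|w\|_{H^1}\le C\|\nu^\eps v^\eps\|_{H^{-1}},\qquad Z^\eps=\big(\cG_\eps(\nu^\eps w)\big)^\circ.
\]
Let $\cH=H^s$ and $a(y)=G_\eps(\cdot,y)$. Then
\[
\|\cG_\eps(\nu^\eps w)\|_{H^s}=|\la\nu^\eps a,w\ra|\le C\|\nu^\eps a\|_{H^{-1}(\R^d;\cH)}\|w\|_{H^1}.
\]
By the Cauchy--Schwarz inequality, \eqref{e.Hm1} and Lemma \ref{l.green}, we obtain $\E\|Z^\eps\|_{H^s}\le C\eps^2|\log\eps|\,\|f\|_{H^{-1}}$. With \eqref{e.leading}, this proves (i). Item (ii) follows from the case $s=0$.
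\end{proof}

\subsection{A localized expansion in higher dimensions}
For the rest of this section, $d\ge4$. We truncate the potential at a very high level, and we fix a small parameter $\kappa$ and a scale $h$ that is a multiple of $\eps$:
\[
K=\eps^{-d^3},\qquad V=\min\{q^\eps,K\},\qquad\zeta=V-\ol q,\qquad
\kappa=\frac1{\lceil\eps^{-1/(d+4)}\rceil},\qquad h=\frac\eps\kappa.
\]
Define $p_0>2$ by $d^3(1-2/p_0)=1/(2d+8)$. We write $\|\zeta\|_p$ for $\|\zeta(0)\|_p$. Interpolation between $L^2(\Omega)$ and $L^\infty(\Omega)$, and the definitions, give
\begin{equation}\label{e.param}
\|\zeta\|_2\le C,\quad\|\zeta\|_{p_0}\le C\kappa^{-1/2},\quad|\E\zeta|\le C\kappa,\quad
\eps\le h\le C\kappa^3,\quad h^{1+d/2}\le C\kappa^3\eps^{d/2}.
\end{equation}
Let $\cR$ be the Dirichlet solution operator of $L+V=\cL_\eps+\zeta$ in $D$. The main estimate of the paper concerns the whole nonlinear part of the solution.

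\begin{proposition}\label{p.main}
For deterministic $a\in L^\infty(D;\cH)$ and $b\in L^2(D)$,
\[
\big\|\la a,\zeta\cR(\zeta b)\ra^\circ\big\|_2\le C\eta(\eps)\eps^{d/2}\|a\|_{L^\infty}\|b\|_{L^2}.
\]
\end{proposition}

We first set up the expansion. A \emph{source} is a deterministic family $\bb=(b_B)_{B\in\cQ_h}$ with $b_B\in L^2(O_B)$. Its norm is $\|\bb\|=(\sum_B\|b_B\|_{L^2}^2)^{1/2}$. It is \emph{carried} by a ball if $b_B=0$ whenever $B$ does not meet that ball. For a source $\bb$ and for $g\in H^1_0(D)$, define
\[
\cS\bb=\sum_{B\in\cQ_h}\bone_B\,\zeta\,\big(b_B-\cR_B(\zeta b_B)\big),\qquad
\cN g=\sum_{B\in\cQ_h}\bone_B\,\zeta\,\cP_Bg.
\]
For $\ell\in\{0\}\cup\cI$, we call the operator $\cM_\ell=\cN\cK_\ell$ on $L^2(D)$ a \emph{link}. There are at most $C|\log\eps|$ different links.

Given $b\in L^2(D)$, put $w=\cR(\zeta b)$ and $\Xi=\zeta(b-w)$. Then $\cL_\eps w=\Xi$, so $w=\cG_\eps\Xi$. Moreover, $w=\cR_B(\zeta b)+\cP_Bw$ for each $B$. Taking $b_B=b|_{O_B}$, we obtain the exact identity
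\begin{equation}\label{e.identity}
\Xi=\cS\bb-\cM\Xi,\qquad\cM=\cN\cG_\eps=\sum_\ell\cM_\ell.
\end{equation}

The functions $\cN g$ are themselves of the form $\cS\bb$. Indeed, let $g\in H^1_0(D)$ be deterministic, and let $b_B$ be its harmonic replacement in $O_B$ for the deterministic operator $\cL_\eps$. Then $(L+V)b_B=\zeta b_B$ in $O_B$, so $b_B-\cR_B(\zeta b_B)=\cP_Bg$ there. If $|g|\le1$ and $g$ is supported in a ball of radius $r\ge h$, then \eqref{e.max} shows that
\begin{equation}\label{e.NS}
\cN g=\cS\bb,\qquad\|\bb\|\le Cr^{d/2},\qquad\bb\text{ is carried by a ball of radius }Cr.
\end{equation}

The strength of the potential in a box $B\in\cQ_h$ is measured by
\[
m_B=h^{2-d}\sum_{Q\in\cQ_\eps,\ Q\subset B}\min\Big\{\int_Q|\zeta|,\ \eps^{d-2}\Big\}.
\]
The next lemma shows that all moments of $m_B$ are small, although $q$ has only two moments.

\begin{lemma}\label{l.short}
For $B\in\cQ_h$,
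\begin{equation}\label{e.short}
\|\cN g\|_{L^1(B)}\le Ch^{d-2}m_B\|g\|_{L^\infty(5B)},\qquad
\|\cM_0g\|_{L^1(B)}\le Cm_B\|g\|_{L^1(9B)}.
\end{equation}
Moreover, $\|m_B\|_{p_0}\le Ch^2\kappa^{-1/2}$, and $\|m_B\|_p\le C_p\kappa$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Since $|\zeta|\le V+\ol q$, Lemma \ref{l.local}(ii) gives
\[
\|\zeta\cP_Bw\|_{L^1(B)}\le Ch^{d-2}m_B\|\cP_Bw\|_{L^\infty(3B)}.
\]
The first bound in \eqref{e.short} follows from \eqref{e.max}. The second follows from Lemmas \ref{l.dec}(i) and \ref{l.local}(i), with $w=\cK_0(\bone_{9B}g)$. Also, $\|m_B\|_{p_0}\le h^2\|\zeta\|_{p_0}$.

For the last bound, write $S=h^{d-2}m_B=\sum_QY_Q$, where $0\le Y_Q\le\eps^{d-2}$. Then $\E S\le Ch^d$ and $\sum_Q|Y_Q^\circ|^2\le\eps^{d-2}(S+\E S)$. For $p\ge2$, Lemma \ref{l.moment} yields
\[
\|S\|_p\le Ch^d+C\big(\eps^{d-2}\|S\|_p\big)^{1/2}.
\]
Thus $\|S\|_p\le C(h^d+\eps^{d-2})$, and $\|m_B\|_p\le C(h^2+\kappa^{d-2})\le C\kappa$.
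\end{proof}

For a source $\bb$, put
\[
I_B=\int_{O_B}|\zeta||b_B|,\qquad J_B=\|\zeta\cR_B(\zeta b_B)\|_{L^1(B)},\qquad\zeta'=\zeta\bone_{\{|\zeta|>1/h\}}.
\]

\begin{lemma}\label{l.source}
We have $\|\cS\bb\|_{L^1(B)}\le CI_B$ and $\E J_B\le Ch^{2+d/2}\|b_B\|_{L^2}$. For $2\le p\le p_0$,
\begin{equation}\label{e.J}
\|J_B\|_p\le C\eps^{d/2}\big(\kappa+\|\zeta'\|_p\big)\|b_B\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.basic}, $\|\zeta\cR_Bg\|_{L^1}\le C\|g\|_{L^1}$, which proves the first claim. The second follows from the pointwise bound in \eqref{e.basic}, because $\E|\zeta(x)\zeta(y)|\le C$ and $\|b_B\|_{L^1}\le Ch^{d/2}\|b_B\|_{L^2}$.

To prove \eqref{e.J}, split the inner factor $\zeta$ into $\zeta-\zeta'$ and $\zeta'$. Use the pointwise bound for the first part and the $L^1$ bound for the second:
\[
J_B\le\frac1h\int_B|\zeta|\,L^{-1}|b_B|+C\int_{O_B}|\zeta'||b_B|.
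\]
The first term has $L^p(\Omega)$ norm at most $Ch^{1+d/2}\|\zeta\|_p\|b_B\|_{L^2}$. Since $\E|\zeta'|\le Ch$, the mean of the second is at most $Ch^{1+d/2}\|b_B\|_{L^2}$. Its fluctuation is bounded by \eqref{e.linear}. We conclude by \eqref{e.param}.
\end{proof}

\subsection{Estimates for the terms of the expansion}
A \emph{chain} of length $n\ge0$ is a product $T=\cM_{\ell_1}\cdots\cM_{\ell_n}$. Its \emph{range} is $\ell(T)=\max\{h,\ell_1,\dots,\ell_n\}$. Chains are local. By Lemma \ref{l.dec} and the definition of $\cN$, the restriction of $Tg$ to a set is determined by $g$ and $q^\eps$ within distance $C_n\ell(T)$ of that set. In particular, $T$ enlarges supports by at most this distance.

\begin{lemma}\label{l.chain}
Let $T$ be a chain of length $n$, let $r\ge\ell(T)$, and let $a$ be deterministic with $\|a\|_{L^\infty(D;\cH)}\le1$. The following bounds hold with constants depending on $n$ and $p$.
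\begin{itemize}
\item[\upshape(i)] For every source $\bb$ and $2\le p<p_0$,
\[
\|\la a,T\cS\bb\ra^\circ\|_p\le C\kappa^{n-1/2}\eps^{d/2}\|\bb\|.
\]
\item[\upshape(ii)] If $\bb$ is carried by a ball of radius $r$, then
\[
|\E\la a,T\cS\bb\ra|\le C\kappa^{n+1}r^{d/2}\|\bb\|.
\]
\item[\upshape(iii)] If $g\in H^1_0(D)$ is deterministic, $|g|\le1$, and $g$ is supported in a ball of radius $r$, then for every $2\le p<\infty$,
\[
\|\la a,T\cN g\ra\|_p\le C\kappa^{n+1}r^{d-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $r\le\diam D$. We argue by induction on $n$, proving the three statements simultaneously for all data and all admissible $p$.

\smallskip
{\it Step 1: A reduction.} In each case below, the quantity to be estimated is written as $\sum_{Q\in\cQ_\ell}Y_Q$. Here $\ell=\ell(T)$, and $Y_Q$ is measurable with respect to $q^\eps|_{\Gamma Q}$ for some $\Gamma=\Gamma(n,d)$. Let $\bb^Q$ be obtained from $\bb$ by keeping only the boxes $B\subset\Gamma Q$. Then $\sum_Q\|\bb^Q\|^2\le C\|\bb\|^2$. In (ii) and (iii), at most $C(r/\ell)^d$ of the $Y_Q$ are nonzero. We claim that it suffices to prove, in the three respective settings,
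\begin{align}
\|Y_Q^\circ\|_p&\le C\kappa^{n-1/2}\eps^{d/2}\|\bb^Q\|,\label{e.Y1}\\
|\E Y_Q|&\le C\kappa^{n+1}\ell^{d/2}\|\bb^Q\|,\label{e.Y2}\\
\|Y_Q\|_p&\le C\kappa^{n+1}\ell^{d-2}.\label{e.Y3}
\end{align}
Indeed, (i) follows from \eqref{e.Y1} and Lemma \ref{l.moment}, and (ii) follows from \eqref{e.Y2} and the Cauchy--Schwarz inequality. In (iii), the mean is at most $C\kappa^{n+1}r^d$, by (ii) and \eqref{e.NS}. By Lemma \ref{l.moment} and \eqref{e.Y3}, the centered part has norm at most
\[
C\kappa^{n+1}\ell^{d-2}(r/\ell)^{d/2}\le C\kappa^{n+1}r^{d-2}.
\]
The last inequality uses $d\ge4$.

\smallskip
{\it Step 2: The chains $T=\cM_0^n$.} Here $\ell=h$. Take $Y_B=\la a,\cM_0^n(\bone_B\cS\bb)\ra$, where $\cS\bb=\cN g$ in case (iii). Let $\widehat m_B$ be the sum of $m_{B'}$ over the boxes $B'\subset(8n+1)B$. Iterating \eqref{e.short}, we get
\[
|Y_B|\le C\widehat m_B^{\,n}\,\|\cS\bb\|_{L^1(B)}.
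\]
In case (iii) the right hand side is at most $Ch^{d-2}\widehat m_B^{\,n+1}$, so \eqref{e.Y3} follows from Lemma \ref{l.short}.

If $n=0$, then $Y_B$ differs from $\int_Ba\zeta b_B$ by at most $J_B$. Thus \eqref{e.Y1} and \eqref{e.Y2} follow from \eqref{e.linear}, \eqref{e.param} and Lemma \ref{l.source}.

Let $n\ge1$. Then $|Y_B|\le C\widehat m_B^{\,n}I_B$. We have $\E I_B\le Ch^{d/2}\|b_B\|_{L^2}$ and $\|I_B\|_2\le Ch^{d/2}\|b_B\|_{L^2}$, while \eqref{e.linear} gives
\[
\|I_B^\circ\|_{p_0}\le C\kappa^{-1/2}\eps^{d/2}\|b_B\|_{L^2}.
\]
For $p<p_0$, H\"older's inequality and Lemma \ref{l.short} give $\|\widehat m_B^{\,n}\|_p\le C\kappa^{n-3/2}h^2$. Also, every moment norm of $\widehat m_B^{\,n}$ is at most $C\kappa^n$. Writing $I_B=\E I_B+I_B^\circ$ for the first estimate below, we find
\begin{align*}
\|Y_B\|_p&\le C\big(\kappa^{n-3/2}h^{2+d/2}+\kappa^{n-1/2}\eps^{d/2}\big)\|b_B\|_{L^2},\\
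\E|Y_B|&\le C\|\widehat m_B^{\,n}\|_2\|I_B\|_2\le C\kappa^{n-3/2}h^{2+d/2}\|b_B\|_{L^2}.
\end{align*}
By \eqref{e.param}, these bounds imply \eqref{e.Y1} and \eqref{e.Y2}.

\smallskip
{\it Step 3: Cutting a longest link.} Any other chain can be written as $T=T_1\cM_\ell T_2$ with $\ell=\ell(T)\in\cI$. Let $j$ and $k$ be the lengths of $T_1$ and $T_2$, so that $j+k=n-1$. Both have range at most $\ell$. By \eqref{e.rankone}, $\la a,T\cS\bb\ra=\sum_QY_Q$, where
\begin{equation}\label{e.cut}
Y_Q=\int U_1U_2\,\pi_Q(d\theta),\qquad
U_1=\la a,T_1\cN\alpha_{Q,\theta}\ra,\qquad U_2=\la\beta_{Q,\theta},T_2\cS\bb\ra.
\end{equation}
The integral converges absolutely, since $\|\cN\alpha_{Q,\theta}\|_{L^\infty}\le\|\zeta\|_{L^\infty}$. By locality, $Y_Q$ has the measurability required in Step 1, and $\bb$ may be replaced by $\bb^Q$ in $U_2$.

The induction hypothesis applies to $U_1$, through \eqref{e.NS}, and to $U_2$. For $2\le p<p_0$ and $2\le p'<\infty$ it gives, uniformly in $\theta$,
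\begin{gather*}
\|U_1\|_{p'}\le C\kappa^{j+1}\ell^{d-2},\qquad
\|U_1^\circ\|_p\le C\kappa^{j-1/2}\eps^{d/2}\ell^{d/2},\qquad
|\E U_1|\le C\kappa^{j+1}\ell^d,\\
\|U_2^\circ\|_p\le C\kappa^{k-1/2}\eps^{d/2}\|\bb^Q\|,\qquad
|\E U_2|\le C\kappa^{k+1}\ell^{d/2}\|\bb^Q\|.
\end{gather*}
Recall that $\pi_Q$ has mass at most $C\ell^{2-d}$.

For \eqref{e.Y1}, use the identity $(U_1U_2)^\circ=(U_1U_2^\circ)^\circ+U_1^\circ\,\E U_2$. Apply H\"older's inequality to the first product, with an exponent in $(p,p_0)$ on $U_2^\circ$. This yields
\[
\|Y_Q^\circ\|_p\le C\ell^{2-d}\big(\ell^{d-2}+\ell^d\big)\kappa^{n-1/2}\eps^{d/2}\|\bb^Q\|,
\]
which is \eqref{e.Y1} because $\ell\le\diam D$.

For \eqref{e.Y2}, use $|\E U_1U_2|\le|\E U_1||\E U_2|+\|U_1^\circ\|_2\|U_2^\circ\|_2$. We get
\[
|\E Y_Q|\le C\big(\kappa^{n+1}\ell^2+\kappa^{n-2}\eps^d\ell^{2-d}\big)\ell^{d/2}\|\bb^Q\|.
\]
This proves \eqref{e.Y2}, since $\eps^d\ell^{2-d}\le\eps^2\le C\kappa^3$.

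In case (iii), $U_2=\la\beta_{Q,\theta},T_2\cN g\ra$. By locality, we may multiply $g$ by a Lipschitz cutoff supported in a ball of radius $C\ell$ around $Q$. The induction hypothesis then gives $\|U_2\|_{2p}\le C\kappa^{k+1}\ell^{d-2}$. Hence
\[
\|Y_Q\|_p\le C\ell^{2-d}\kappa^{j+k+2}\ell^{2d-4}=C\kappa^{n+1}\ell^{d-2},
\]
which is \eqref{e.Y3}. The induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.main}]
Normalize $\|a\|_{L^\infty}=\|b\|_{L^2}=1$. The source in \eqref{e.identity} then satisfies $\|\bb\|\le C$. Iterating \eqref{e.identity}, we obtain
\begin{equation}\label{e.series}
\zeta\cR(\zeta b)=\zeta b-\Xi=(\zeta b-\cS\bb)-\sum_{n=1}^{N-1}(-\cM)^n\cS\bb-(-\cM)^N\Xi.
\end{equation}
We choose $N=(d+4)(d^3+4d+1)$, pair each term with $a$, and center it.

The first term is a sum of local variables bounded by $J_B$. By Lemma \ref{l.moment} and \eqref{e.J}, its contribution has $L^2(\Omega)$ norm at most $C\eps^{d/2}(\kappa+\|\zeta'\|_2)$. For small $\eps$ we have $1/h\ge\eps^{-1/2}>\ol q$, so $|\zeta'|\le q^\eps\bone_{\{q^\eps>\eps^{-1/2}\}}$. The contribution is therefore at most $C\eta(\eps)\eps^{d/2}$.

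The operator $\cM^n$ is a sum of at most $(C|\log\eps|)^n$ chains. By Lemma \ref{l.chain}(i), the middle sum contributes at most
\[
C\eps^{d/2}\sum_{n=1}^{N-1}\kappa^{n-1/2}|\log\eps|^n\le C\kappa^{1/3}\eps^{d/2}\le C\eta(\eps)\eps^{d/2}.
\]

A crude bound suffices for the last term. By \eqref{e.basic}, $\|\Xi\|_{L^1}\le C\|\zeta b\|_{L^1}\le CK$. Let $m=\max_Bm_B$. Lemma \ref{l.short} gives $\|\cM_0g\|_{L^1}\le Cm\|g\|_{L^1}$ and
\[
\|m^k\|_4\le\Big(\sum_B\E m_B^{4k}\Big)^{1/4}\le Ch^{-d}\kappa^k.
\]
Let $T$ be a chain of length $N$. We claim that
\begin{equation}\label{e.rem}
\|\la a,T\Xi\ra\|_2\le CKh^{-3d}\kappa^N.
\end{equation}
This is clear if $T=\cM_0^N$. Otherwise, write $T=T_1\cM_\ell\cM_0^k$ with $\ell\in\cI$, and expand $\cM_\ell$ as in \eqref{e.cut}. The factor $U_2=\la\beta_{Q,\theta},\cM_0^k\Xi\ra$ is bounded by $CKm^k$. Lemma \ref{l.chain}(iii), with $r=\diam D$, gives $\|U_1\|_4\le C\kappa^{N-k}$. The measures $\pi_Q$, $Q\in\cQ_\ell$, have total mass at most $Ch^{-2d}$. This proves \eqref{e.rem}.

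By the choice of $N$, the right hand side of \eqref{e.rem} is at most $C\eps^{d+1}$. The last term of \eqref{e.series} thus contributes at most $C\eps^{d+1}|\log\eps|^N$, and the proposition follows.
\end{proof}

\subsection{Scaling of the random fluctuation}
It remains to remove the truncation.

\begin{proof}[Proof of Theorem \ref{t.size} for $d\ge4$]
Let $u_K=\cR f$. For bounded $\varphi$, the function $\psi=\cR^*\varphi$ satisfies $\|\psi\|_{L^\infty}\le C\|\varphi\|_{L^\infty}$. It is therefore an admissible test function for $u^\eps$, and
\[
\la\varphi,u^\eps-u_K\ra=-\int_D(q^\eps-V)u^\eps\psi.
\]
With $p=2d/(d+2)$, the H\"older and Sobolev inequalities give
\[
\E\|u^\eps-u_K\|_{L^1}\le C\,\E\|q^\eps-V\|_{L^p}\|f\|_{H^{-1}}\le CK^{-2/d}\|f\|_{H^{-1}}.
\]
Both solutions are bounded by $C\|f\|_{H^{-1}}$ in $L^{2d/(d-2)}$. By interpolation and Jensen's inequality,
\begin{equation}\label{e.trunc}
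\E\|u^\eps-u_K\|_{L^2}\le CK^{-\frac4{d(d+2)}}\|f\|_{H^{-1}}\le C\eps^d\|f\|_{H^{-1}}.
\end{equation}

The resolvent identity reads $u_K=v^\eps-\cG_\eps(\zeta v^\eps)+\cG_\eps(\zeta\cR(\zeta v^\eps))$. Consequently,
\begin{equation}\label{e.Z}
Z^\eps=(u^\eps-u_K)^\circ+\big(\cG_\eps((q^\eps-V)v^\eps)\big)^\circ+\big(\cG_\eps(\zeta\cR(\zeta v^\eps))\big)^\circ.
\end{equation}
For (i), note that $s<0$, so \eqref{e.trunc} controls the first term. Take $\cH=H^s$ and $a(y)=G_\eps(\cdot,y)$, which is bounded by Lemma \ref{l.green}. The second term is controlled by \eqref{e.linear}, since $\|q^\eps(0)-V(0)\|_2\le\eta(\eps)$. The third is controlled by Proposition \ref{p.main} with $b=v^\eps$. Together with \eqref{e.leading}, this proves (i).

For (ii), consider the bilinear map $(a,b)\mapsto\la a,\zeta\cR(\zeta b)\ra^\circ$ on scalar functions, with values in $L^2(\Omega)$. Its norm on $L^\infty\times L^2$ is at most $C\eta(\eps)\eps^{d/2}$. Applying Proposition \ref{p.main} to the transpose of $A^\eps$, we get the same bound on $L^2\times L^\infty$. By the bilinear Riesz--Thorin theorem \cite{BL}, the bound holds on $L^{r_1}\times L^{r_2}$ whenever $1/r_1+1/r_2=1/2$. Choose
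\begin{equation}\label{e.r12}
(r_1,r_2)=(4,4)\quad\text{if }d\le8,\qquad(r_1,r_2)=\Big(\frac{2d}{d-4},\frac d2\Big)\quad\text{if }d\ge9.
\end{equation}
By \eqref{e.basic} and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{e.HLS}
\|\cG_\eps^*\varphi\|_{L^{r_1}}\le C\|\varphi\|_{L^2},\qquad\|v^\eps\|_{L^{r_2}}\le C\|f\|_{L^{p_d}}.
\end{equation}
Now pair \eqref{e.Z} with $\varphi$. The three terms are bounded by \eqref{e.trunc}, by \eqref{e.linear} with $g=v^\eps\cG_\eps^*\varphi$, and by the interpolated estimate, respectively. The linear term $\la\nu^\eps v^\eps,\cG_\eps^*\varphi\ra$ is also bounded by \eqref{e.linear}. This proves (ii).
\end{proof}

\section{Limiting Distribution of the Random Fluctuation}\label{s.dist}

We return to $q_0=0$. The limit law comes from the following central limit theorem for the potential, which is derived in the appendix.

\begin{lemma}\label{l.clt}
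Assume {\upshape(P)} and {\upshape(M2)}. Then the limit defining $\sigma^2$ exists. If deterministic functions $g^\eps$ converge to $g$ in $L^2(D)$, then $\eps^{-d/2}\la g^\eps,\nu^\eps\ra$ converges in law to $N(0,\sigma^2\|g\|_{L^2}^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorem \ref{t.size}, it suffices to prove both statements for
\[
X^\eps=-\eps^{-d/2}\cG_\eps(\nu^\eps v^\eps).
\]

(i) Choose $s<s'<2-d/2$. By \eqref{e.leading}, $\E\|X^\eps\|_{H^{s'}}^2$ is bounded, and $X^\eps$ is supported in $\ol D$. Bounded subsets of $H^{s'}$ with support in $\ol D$ are precompact in $H^s$. Hence $\{X^\eps\}$ is tight in $H^s$.

For $\varphi\in C_c^\infty(\R^d)$ we have
\begin{equation}\label{e.pair}
\la X^\eps,\varphi\ra=-\eps^{-d/2}\la v^\eps\cG_\eps^*\varphi,\nu^\eps\ra.
\end{equation}
The functions $\cG_\eps^*\varphi$ are uniformly bounded by Lemma \ref{l.green}. By Lemma \ref{l.homog}, it follows that $v^\eps\cG_\eps^*\varphi\to u\,\cG^*\varphi$ in $L^2$. Lemma \ref{l.clt} shows that \eqref{e.pair} converges in law to $N(0,\sigma_\varphi^2)$. This identifies the limit as $X$.

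(ii) For $d=2,3$, apply (i) with $s=0$. Let $d\ge4$, and take $r_1,r_2$ from \eqref{e.r12}. If $f$ and $\varphi$ are bounded, then $v^\eps$ and $\cG_\eps^*\varphi$ are uniformly bounded and converge in $L^2$. They therefore converge in $L^{r_2}$ and $L^{r_1}$, respectively. By \eqref{e.HLS} and density, the same is true for all $f\in L^{p_d}$ and $\varphi\in L^2$. Thus $v^\eps\cG_\eps^*\varphi\to u\,\cG^*\varphi$ in $L^2$, and Lemma \ref{l.clt} applies to \eqref{e.pair} again.
\end{proof}

\section{Further Discussions}\label{s.discussion}

We prove the three parts of Theorem \ref{t.sharp}, and then comment on the scope of the results. Here $B_r$ denotes the ball of radius $r$ centered at the origin.

\medskip\noindent{\bf The critical Sobolev index.}

\begin{proof}[Proof of Theorem \ref{t.sharp}{\upshape(i)}]
Let $s_0=2-d/2$. We first show that $\chi G(\cdot,y)\notin H^{s_0}$ when $\chi(y)>0$. For $d=2$, if $G(\cdot,y)$ were in $H^1$ near $y$, its equation would put $\delta_y$ in $H^{-1}$ locally, which is false.

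For $d\ge3$, we have $G(x,y)\ge c|x-y|^{2-d}$ for $x$ near $y$. For $\ol q=0$ this is \cite[Theorem 1.1]{GW}. By the resolvent identity, the zeroth order term changes $G$ only by $o(|x-y|^{2-d})$. When $d=3$ or $d=4$, the lower bound excludes membership in $H^{1/2}\subset L^3$ or in $L^2$, respectively. When $d\ge5$, the kernel of $(1-\Delta)^{s_0/2}$ is positive and comparable to $|x|^{-s_0-d}$ near the origin. Its convolution with $\chi G(\cdot,y)$ is then at least $c|x-y|^{-d/2}$ near $y$, and is not in $L^2$.

By the Wiener isometry and monotone convergence in frequency,
\[
\E\|\chi X\|_{H^{s_0}}^2=\sigma^2\int_Du(y)^2\|\chi G(\cdot,y)\|_{H^{s_0}}^2\,dy=\infty.
\]
A measurable seminorm of a centered Gaussian element is either almost surely infinite or has finite moments, by the zero--one law and Fernique's theorem. Thus $\|\chi X\|_{H^{s_0}}=\infty$ almost surely. For $s<s_0$ and $t>0$, the set $\{w:\|\chi w\|_{H^{s_0}}\le t\}$ is closed in $H^s$. The conclusion follows from Theorem \ref{t.main}(i) and the portmanteau theorem.
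\end{proof}

\noindent{\bf Square integrable test functions.}

\begin{proof}[Proof of Theorem \ref{t.sharp}{\upshape(ii)}]
Since $d/p>4$, we can choose $0<\gamma_1<d/p$ and $0<\gamma_2<d/2$ with $\gamma_1+\gamma_2>4+d/2$. Take $f=|x|^{-\gamma_1}$ and $\varphi=|x|^{-\gamma_2}$. Let $q$ be the indicator function of the union of unit balls centered at the points of a Poisson process of unit intensity.

Condition on the points outside $B_2$. Let $E_0$ be the event that $B_2$ contains no point. Let $E_1$ be the event that it contains exactly one point, which lies in $B_{1/2}$. Both have fixed positive probabilities. The corresponding potentials satisfy $q_{(1)}\ge q_{(0)}$ everywhere, and $q_{(1)}-q_{(0)}=1$ on $B_{1/2}$. If $\cR_{(0)}$ and $\cR_{(1)}$ are the solution operators, then
\[
\la\cR_{(0)}f,\varphi\ra-\la\cR_{(1)}f,\varphi\ra=\int_D\big(q_{(1)}^\eps-q_{(0)}^\eps\big)(\cR_{(1)}f)(\cR_{(0)}\varphi).
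\]
Both operators dominate $(-\Delta+1)^{-1}$ on nonnegative functions. Hence $\cR_{(1)}f\ge c\eps^{2-\gamma_1}$ and $\cR_{(0)}\varphi\ge c\eps^{2-\gamma_2}$ on $B_{\eps/2}$. The difference above is therefore at least $\delta_\eps=c\eps^{d+4-\gamma_1-\gamma_2}$. For every constant $c_\eps$, it follows that
\[
\bP\big(|\la u^\eps,\varphi\ra-c_\eps|\ge\delta_\eps/2\big)\ge\min\{\bP(E_0),\bP(E_1)\}>0.
\]
Since $\eps^{-d/2}\delta_\eps\to\infty$, tightness fails.
\end{proof}

\noindent{\bf The second moment.}

\begin{proof}[Proof of Theorem \ref{t.sharp}{\upshape(iii)}]
Write $q=q_1+q_2$, where $q_1$ contains the marks $\xi_i\le M$ and $q_2$ the others. These fields are independent. The field $q_1$ satisfies (P) and (M2), with
\[
\sigma^2=\sigma_M^2:=|B_1|^2\,\E\big(\xi_1^2\bone_{\{\xi_1\le M\}}\big).
\]
Condition on $q_2$. Almost surely, $q_2^\eps$ is bounded on $D$ for each $\eps$. So Theorem \ref{t.size}(ii) applies to $q_1$ with $q_0=q_2^\eps$, and its constants do not depend on $q_2$.

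In this setting $v^\eps=(-\Delta+q_2^\eps+\E q_1)^{-1}1$, which is bounded in $H^1_0\cap L^\infty$. By the ergodic theorem \cite[Theorem 7.2]{JKO}, almost surely $q_2^\eps\to\E q_2$ weakly in $L^1(D)$. In particular, $q_2^\eps$ is equi-integrable along any sequence $\eps\to0$. We can thus pass to the limit in the equation along almost everywhere convergent subsequences, and we find that $v^\eps\to u$ in $L^4$. Here $u=(-\Delta+\ol q)^{-1}1$ is nonzero and does not depend on $M$.

By Lemma \ref{l.clt}, the conditional law of $\eps^{-d/2}\la u^\eps,1\ra$, centered at its conditional mean, converges to $N(0,\sigma_M^2\int u^4)$. The convergence of the distribution functions is uniform when $\sigma_M>0$. Fatou's lemma then gives, for every $t>0$,
\[
\limsup_{\eps\to0}\bP\big(|\la u^\eps,1\ra-c_\eps|\le t\eps^{d/2}\big)\le\frac{t}{\sigma_M\|u\|_{L^4}^2}.
\]
It remains to let $M\to\infty$.
\end{proof}

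\noindent{\bf Scope of the results.} The exponent $1/(3d+12)$ in $\eta(\eps)$ was chosen for convenience and is not claimed to be optimal. The sign condition $q\ge0$ enters through the maximum principle and the capacity bound, and unbounded potentials of both signs are not covered. We also do not treat the long range models of \cite{BGGJ} and \cite[Section 6]{Jing}, whose scaling is different.

\appendix
\section{Some technical results}

\subsection{The moment inequality}
Inequalities of this type are due to Bradley \cite{Bradley}, Bryc and Smole\'nski \cite{BS}, and Peligrad and Gut \cite{PG}. We prove the vector valued version by the method of random signs used there.

\begin{proof}[Proof of Lemma \ref{l.moment}]
Split $\cQ_\ell$ into a bounded number of classes, so that within each class the sets $\Gamma Q$ are at mutual distance at least $r_0\eps$. It suffices to treat one class.

Fix signs $e_Q=\pm1$, and let $S_\pm$ be the sum of $Y_Q^\circ$ over the cubes with $e_Q=\pm1$. Let $P_\pm$ be the conditional expectation given $q^\eps$ on the union of the corresponding sets $\Gamma Q$. Put $\Pi=P_+P_-$ and $\rho=\varrho(r_0)<1$. For $j\ge1$, the operator $\Pi^j-\E$ has norm at most $\rho^j$ on $L^2(\Omega;\cH)$ and at most $2$ on $L^\infty(\Omega;\cH)$. By interpolation \cite{BL}, its norm on $L^p(\Omega;\cH)$ is at most $2\rho^{2j/p}$. Hence $1-\Pi$ has a bounded inverse on the centered elements of $L^p(\Omega;\cH)$.

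Since $P_\pm S_\pm=S_\pm$, we have
\[
(1-\Pi)S_+=(P_+-\Pi)(S_+-S_-).
\]
Therefore $\|S_+\|_p\le C\|S_+-S_-\|_p$, and by symmetry the same bound holds for $S_-$. This shows that
\[
\Big\|\sum_QY_Q^\circ\Big\|_p\le C\Big\|\sum_Qe_QY_Q^\circ\Big\|_p
\]
for every choice of signs. Take $p$-th powers, average over the signs, and apply Khintchine's inequality in $\cH$. This gives the first inequality of the lemma. The second is the triangle inequality in $L^{p/2}(\Omega)$.
\end{proof}

\subsection{The central limit theorem for the potential}
We use the following result of Bradley \cite{Bradley}. Let $(\xi_k)_{k\in\Z^d}$ be a centered, strictly stationary, square integrable field. Suppose that the maximal correlation between arbitrary index sets at distance at least $n$ tends to zero as $n\to\infty$. Then the field has a continuous spectral density. If this density is positive at frequency zero, the sums $S_n$ over $\{1,\dots,n\}^d$ satisfy $S_n/\|S_n\|_2\to N(0,1)$ in law.

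\begin{proof}[Proof of Lemma \ref{l.clt}]
Apply this result to $\xi_k=\int_{k+[0,1]^d}\nu$. By Fej\'er's theorem, $n^{-d}\E S_n^2$ converges, and its limit is $\sigma^2$. Hence $n^{-d/2}S_n\to N(0,\sigma^2)$ in law, the case $\sigma=0$ being immediate.

A cube $Q$ compactly contained in $D$ differs from a cube made of cells of $\cQ_\eps$ by a set of measure $O(\eps)$. By \eqref{e.linear} and stationarity, $\eps^{-d/2}\int_Q\nu^\eps\to N(0,\sigma^2|Q|)$ in law. For finitely many cubes at mutual distance at least $\delta>0$, the joint characteristic function factors up to an error $C\varrho(\delta/\eps)$, which tends to zero. This proves the lemma when $g^\eps=g$ is a linear combination of indicator functions of such cubes. These functions are dense in $L^2(D)$, and the general case follows from \eqref{e.linear}.
\end{proof}

\end{document}
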